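\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CV}{\widehat{Err}^{CV}_m}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bz}{\mathbf z}

\title{Resampling the Cross-Validation Estimate without Root-$n$ Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Repeated splitting into training and testing sets estimates the average performance of a learning procedure. Bootstrap confidence intervals for this parameter have been justified when the fitted model is a root-$n$ regular estimator, which leaves out the lasso and random forests. This paper replaces regularity by necessary and sufficient conditions. For an arbitrary learner, under a uniform integrability assumption, cross-validation estimates on subsamples are jointly asymptotically normal if and only if the jackknife variance obeys a law of large numbers and no observation dominates. Another equivalent condition is that the matrix of delete-two differences is small in operator norm. Under these conditions the bootstrap variance can be wrong. We show that extrapolating between-subsample variance components gives a consistent standard error and an asymptotically exact interval. We verify the conditions for the Gaussian-design lasso with dimension proportional to the sample size, without any sparsity assumption, and for subsampled forests and nearest neighbor rules.
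\end{abstract}

\section{Introduction}

A cross-validated measure of performance is of limited use without a standard error. One natural target is $Err_m$, the performance of a learning procedure averaged over training sets of size $m$. Its cross-validation estimate is hard to analyze because every observation serves both for fitting and for testing. For a low-dimensional regression model the two contributions are approximately additive over observations. For a high-dimensional or local learner, interactions among observations can make up a fixed share of the variance.

Cai et al.\ (2023) proposed a bootstrap interval for $Err_m$ that accommodates general performance measures, and made it affordable by estimating a variance component in a random effects model. Their theorem gives asymptotic normality and bootstrap consistency under five conditions, including a root-$n$ linear expansion of the fitted parameter, stochastic equicontinuity, and differentiability of the population performance. They observed good coverage for the lasso and random forests, and left a justification for these learners open.

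Other results fall into two groups. The first concerns a random target, the average risk of the fitted models. Bayle et al.\ (2020) obtained normality under loss stability, and Fava (2025) under convergence of the fitted model at any rate. Fava (2026) allowed non-negligible cross-fold correlation under a locality condition, and estimated it by resampling when it converges as $n$ grows. Pintelas (2026) computed the variance for several M-estimators in proportional dimension, and proved normality and coverage for ridge regression. The second group concerns $Err_m$. Austern and Zhou (2025) proved normality and constructed a variance estimator under second-order stability conditions, which Lei (2025) weakened. These conditions make the estimate asymptotically linear. O'Connell and Speiser (2026) derived the exact variance from the Hoeffding decomposition, and gave sufficient conditions for normality with the higher-order terms retained. Unbiased variance estimators exist when about half of the data or less is used for training (Wang and Lindsay, 2014; Xu, Zhu and Shao, 2022). For $K$-fold cross-validation there is no universal unbiased estimator (Bengio and Grandvalet, 2004).

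In summary, the known conditions are sufficient ones, and we know of no general standard error for $Err_m$ that is consistent when interactions matter and most of the data are used for training. This paper makes three contributions. Theorem~\ref{thm:main} characterizes when resampled cross-validation estimates are asymptotically Gaussian, with no assumption on the structure of the learner. It also shows that a single resampling algorithm gives an exact interval throughout this class. Finally, Proposition~\ref{prop:lasso} proves that the class contains the lasso in proportional dimension. To our knowledge, even the central limit theorem is new in that case. The algorithm differs from that of Cai et al., and Section~\ref{sec:toy} shows that a change is unavoidable.

\section{Method}

The data $D_n=\{X_1,\dots,X_n\}$ are i.i.d. Their distribution, the learner and the performance measure may all change with $n$. The learner $\widehat\psi$ is a symmetric measurable function of $m$ observations, and it is assessed by a statistic $L\{D_{test},\widehat\psi(D_{train})\}$. Let $\CV$ be the average of this statistic over all splits of $D_n$ with training size $m$. Throughout, $q$ is a constant with
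\[
\limsup m/n<q<1 .
\]
We write $[n]=\{1,\dots,n\}$ and $(n)_k=n(n-1)\cdots(n-k+1)$. The Euclidean norm is $|\cdot|$, and $c,C$ are positive constants that may change between occurrences. A centered sequence $G_n$ with bounded variance is called \emph{asymptotically normal} if $Ee^{iuG_n}-e^{-u^2\var(G_n)/2}\to0$ for every real $u$. This property is inherited by any sequence that can be approximated arbitrarily well in $L^2$ by such sequences.

\subsection{Application 1}\label{sec:app1}

Let $X_i=(Z_i,Y_i)$, where $Z_i\sim N(0,I_d)$, $Y_i=Z_i^\top\beta+\varepsilon_i$, and $\varepsilon_i\sim N(0,\varsigma^2)$ is independent of $Z_i$. The learner is the lasso,
\[
\widehat\beta=\arg\min_b\ \frac12\sum_{X_i\in D_{train}}(Y_i-Z_i^\top b)^2+\lambda\sqrt m\,|b|_1 ,
\]
and $L$ is the mean squared prediction error. The constants $\varsigma,\lambda>0$ are arbitrary and fixed. We assume only that $|\beta|\le C$, $m\ge cn$ and $cn\le d\le Cn$. In particular, $d$ may exceed $n$ and $\beta$ need not be sparse.

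\subsection{Application 2}\label{sec:app2}

We consider two nonparametric learners, again with $m\ge cn$. The first is a forest: the average, over all subsamples of size $a$ of the training set and over the internal randomization, of an arbitrary base learner such as a CART tree. Outcomes and predictions lie in $[-1,1]$, and $L$ is the mean squared error. The second is any rule that predicts from the $k$ nearest training observations. Here $k$ and the dimension $d$ are fixed, $Z_i$ has a density, and $L$ is the average of a bounded loss.

\subsection{The Variance of Cross-validation}

Let $\ell(x,\psi)$ be a function whose mean $E\ell(X,\psi)$ is the population performance of $\psi$. It may depend on the unknown distribution. The \emph{hold-out estimate} $\bar\ell_t$ is the average of $\ell\{X_i,\widehat\psi(D_{train})\}$ over a testing set of size $t$, so that $E\bar\ell_t=Err_m$. For an index set $A$, let $U(A)$ be the average of $\ell\{X_j,\widehat\psi(X_S)\}$ over all $S\subset A$ of size $m$ and all $j\in A\setminus S$. Put $U=U([n])$ and $\sigma_s^2=\var\,U([s])$, and suppose $\sigma_n>0$. We assume the following for every sequence $t\le n-m$ with $\liminf t/n>0$.
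\begin{itemize}
\item[A1.] $E[L\{D_{test},\widehat\psi(D_{train})\}-\bar\ell_t]^2=o(\sigma_n^2)$.
\item[A2.] $(\bar\ell_t-Err_m)^2/\sigma_n^2$ is uniformly integrable.
\end{itemize}
Condition A1 is trivial when $L$ is an average loss, and then $\CV=U$. It also covers the c-index, and the treatment effect in a recommended subgroup with bounded outcomes, provided that the population denominators stay away from zero and $n\sigma_n\to\infty$. Indeed, given the training set, a Taylor expansion and a H\'ajek projection leave an $L^2$ remainder of order $1/t$. Condition A2 holds if $n\sigma_n^2\ge c$ and $\sqrt n(\bar\ell_t-Err_m)$ has a bounded fourth moment.

Since $U(A)$ is a U-statistic of order $m+1$, its Hoeffding (1948) decomposition can be written as
\begin{equation}\label{eq:hoef}
F(A):=\frac{U(A)-Err_m}{\sigma_n}=\sum_{\emptyset\ne T\subset A}\frac{(n)_{|T|}}{(|A|)_{|T|}}\,f_T .
\end{equation}
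Here $f_T$ is a function of $X_T$ with mean zero in each argument, and $f_T=0$ for $|T|>m+1$. The numbers $v_k=\binom nkEf_{[k]}^2$ sum to one, and
\begin{equation}\label{eq:cov}
E\{F(A)F(A')\}=\sum_{k\le m+1}v_k\frac{(n)_k(|A\cap A'|)_k}{(|A|)_k(|A'|)_k}.
\end{equation}
Choose $q_0$ between $\limsup m/n$ and $q$, and put $s_0=\lfloor q_0n\rfloor$. For $|A|\ge s_0$, $U(A)$ is an average of copies of $\bar\ell_{s_0-m}$. By A2 the variables $F(A)^2$ are therefore uniformly integrable, and $\sum_kv_k(n)_k/(s_0)_k\le C$. Because $(s_0)_k/(s)_k\le(s_0/s)^k$ for $s\ge s_0$, we obtain
\begin{equation}\label{eq:tail}
\sum_kv_kq_0^{-k}\le C,\qquad \sum_{k>K}v_k\frac{(n)_k}{(s)_k}\le C(q_0/q)^K\quad(qn\le s\le n).
\end{equation}

Now draw $A$ uniformly among the subsets of $[n]$ of size $s$, and define the \emph{between-subsample variance} $V(s)=\var\{U(A)\mid D_n\}$. The training size remains $m$. With $\Phi_n(x)=\sum_kv_kx^k$, (\ref{eq:cov}) and (\ref{eq:tail}) give, uniformly in $qn\le s\le n$,
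\begin{equation}\label{eq:curve}
EV(s)=\sigma_s^2-\sigma_n^2=\sigma_n^2\{\Phi_n(n/s)-1+o(1)\}.
\end{equation}
Resampling thus reveals the curve $\sigma_n^2\{\Phi_n(x)-1\}$ on $1\le x\le1/q$. Its value at $x=0$ is $-\sigma_n^2$, which suggests estimating the variance by extrapolation.

\subsection{A Toy Example for the Bootstrap Variance}\label{sec:toy}

Suppose $Z_i\sim N(0,I_d)$ is independent of a label $Y_i\in\{-1,1\}$, and put $\xi_i=Y_iZ_i$. Let $\widehat\psi$ be the training mean of the $\xi_i$, let $L$ be the mean test margin $\xi_j^\top\widehat\psi$, and let $m\ge cn$. Then
\[
U=\binom n2^{-1}\sum_{i<j}\xi_i^\top\xi_j,\qquad \sigma_n^2=d\Big/\binom n2 .
\]
Condition A2 holds because $\bar\ell_t$ is a Gaussian polynomial of degree two with variance $d/(mt)$.

Apply the weighted bootstrap of Cai et al.\ with multinomial weights $W_i$, infinitely many splits, and any training fraction bounded away from 0 and 1. The total training and testing weights concentrate at their means. Hence the bootstrapped estimate is $\binom n2^{-1}\sum_{i<j}c_{ij}\xi_i^\top\xi_j$, where $c_{ij}$ depends only on the weights and $c_{ij}-W_iW_j\to0$ in $L^2$. The products $\xi_i^\top\xi_j$ are uncorrelated, so the bootstrap variance has expectation
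\[
\{\var(W_1W_2)+o(1)\}\sigma_n^2=\{3+o(1)\}\sigma_n^2 .
\]
Its ratio to $\sigma_n^2$ is a nonnegative Gaussian polynomial of degree four with bounded mean, and so is uniformly integrable. The ratio therefore cannot tend to one in probability. Their deflation factor, which is at least $0.632$, does not repair this. The mechanism is the familiar failure of the bootstrap for degenerate U-statistics (Arcones and Gin\'e, 1992).

\subsection{Statistical Inferences on $Err_m$}

The algorithm below keeps the variance component estimator of Cai et al., in step 2. It samples without replacement and needs no adjustment of the training size.

\medskip\noindent\textbf{Algorithm 1} (Extrapolated subsampling).
\begin{enumerate}
\item For $g=1,\dots,B_{GRID}$, put $s_g=\lceil n\{1-(1-q)g/B_{GRID}\}\rceil$ and $x_g=n/s_g$. Draw $B_{BOOT}$ independent subsamples of size $s_g$. Split subsample $b$ at random $B_{CV}$ times into $m$ training and $s_g-m$ testing observations, and record the values $\theta_{gbk}$ of $L$.
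\item With bars denoting averages over omitted subscripts, compute
\[
\widehat V_g=\frac{\sum_b(\bar\theta_{gb}-\bar\theta_g)^2}{B_{BOOT}-1}-\frac{\sum_{b,k}(\theta_{gbk}-\bar\theta_{gb})^2}{B_{BOOT}B_{CV}(B_{CV}-1)} .
\]
\item Minimize $\sum_g\big|\widehat V_g-\sum_{j=1}^{B_{GRID}}c_j(x_g^j-1)\big|$ over $c_j\ge0$, which is a linear program. Put $\widehat\sigma^2=\sum_j\widehat c_j$.
\item Report the interval $\CV\pm z_{1-\alpha/2}\widehat\sigma$.
\end{enumerate}

To state the theorem, let $U_{-i}=U([n]\setminus\{i\})$ and $U_{-ij}=U([n]\setminus\{i,j\})$. Define the $n\times n$ matrix $H$ and the jackknife variance $J$ by
\[
H_{ij}=U-U_{-i}-U_{-j}+U_{-ij},\qquad J=\frac{n-1}n\sum_iH_{ii}^2 .
\]
Note that $H_{ii}=U-U_{-i}$.

\begin{theorem}\label{thm:main}
Under A1 and A2, the following are equivalent.
\begin{itemize}
\item[(a)] For every fixed $B$, all real $c_1,\dots,c_B$, and all sequences of nonrandom sets $A_1,\dots,A_B\subset[n]$ of size at least $qn$, the sum $\sum_bc_bF(A_b)$ is asymptotically normal.
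\item[(b)] $\max_i|H_{ii}|=o_p(\sigma_n)$, and $V(s)-EV(s)=o_p(\sigma_n^2)$ for every sequence $qn\le s\le n$.
\item[(c)] $\max_i|H_{ii}|=o_p(\sigma_n)$, and $J/EJ\to1$ in probability.
\item[(d)] $\|H\|_{\op}=o_p(\sigma_n)$.
\end{itemize}
Suppose that they hold, that $B_{CV}\ge2$, and that $B_{GRID},B_{BOOT}\to\infty$ at any rates. Then
\[
(\CV-Err_m)/\sigma_n\to N(0,1)\ \text{in distribution},\qquad \widehat\sigma/\sigma_n\to1\ \text{in probability},
\]
and the coverage probability of the interval in Algorithm 1 tends to $1-\alpha$.
\end{theorem}

The proof is in the Supplementary Material at the end of the paper. By A1 and A2, $\CV$ may be computed from any diverging number of random splits. The conditions can be checked on hold-out estimates, as follows. Let $\nabla_i$ denote the change in a statistic when $X_i$ is replaced by an independent copy.

\begin{corollary}\label{cor}
Under A1 and A2, each of the following implies (a)--(d).
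\begin{itemize}
\item[(i)] Every fixed linear combination of the variables $(\bar\ell_t-Err_m)/\sigma_n$, taken over finitely many nonrandom choices of training and testing sets with $t\ge cn$, is asymptotically normal.
\item[(ii)] For $t=n-m$, the matrix with diagonal entries $\nabla_i\bar\ell_t$ and off-diagonal entries $\nabla_i\nabla_j\bar\ell_t$ has expected operator norm $o(\sigma_n)$.
\end{itemize}
\end{corollary}

\begin{remark}
The conditions of Cai et al.\ expand $\bar\ell_t-Err_m$ as a training average plus a testing average plus $o_p(n^{-1/2})$. With the moment conditions A1 and A2 added, and a positive limiting variance, this gives (i). The stability conditions of Austern and Zhou make the off-diagonal part of the matrix in (ii) small in Frobenius norm. In both settings $v_1\to1$. By (\ref{eq:curve}), this is exactly when the delete-$(n-s)$ jackknife $sV(s)/(n-s)$, for a fixed fraction $s/n<1$, is asymptotically unbiased. Theorem~\ref{thm:main} does not require it.
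\end{remark}

\begin{remark}
In the toy example $v_2=1$. The standard bound $E\|(\xi_i^\top\xi_j)_{i,j}-dI\|_{\op}\le C(\sqrt{nd}+n)$, together with (\ref{eq:HH}) below, gives (d) when $d\to\infty$. Algorithm 1 is then exact although the bootstrap is inconsistent. For fixed $d$ the limit of $F([n])$ is a standardized chi-square, so (a)--(d) fail. Some condition of this kind is therefore needed.
\end{remark}

\begin{remark}
For sums of independent variables, the equivalence of (a) and (c) reduces to Raikov's theorem. Within a single Wiener chaos, analogues of (c) and (d) were shown to characterize normality by Nualart and Ortiz-Latorre (2008) and by Nourdin, Peccati and Reinert (2009). The step from (d) to (a) follows the second-order Poincar\'e method of Chatterjee (2008, 2009). The main new step is from (c) to (d), where infinitely many orders are present and could cancel each other. Extrapolation of resampling quantities appears in Bickel and Yahav (1988) and Wang and Chen (2015). Extrapolation by linear programming under a positivity constraint goes back to Efron and Thisted (1976).
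\end{remark}

\section{Application 1}

\subsection{Theoretical Properties of Application 1 (Lasso)}

\begin{proposition}\label{prop:lasso}
In the setting of Section~\ref{sec:app1}, $c\le n\sigma_n^2\le C$ for large $n$, and A1, A2 and (a)--(d) hold. The interval in Algorithm 1 is therefore asymptotically exact.
\end{proposition}

The use of a subgradient margin in Step 3 follows Miolane and Montanari (2021). Derivative formulas like (\ref{eq:grad}) are standard; see Bellec and Zhang (2023). For smooth losses with a quadratic penalty, Louart (2026) proves a related central limit theorem for linear functionals of the estimator.

\begin{proof}
Write $(\bZ,y,\varepsilon)$ for the training design, outcomes and noise, and $(\tilde\bZ,\tilde y,\tilde\varepsilon)$ for their testing counterparts. The vector $\cD=(\bZ,y,\tilde\bZ,\tilde y)$ is a $C$-Lipschitz image of a standard Gaussian vector. Put
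\[
r=y-\bZ\widehat\beta,\quad \tilde r=\tilde y-\tilde\bZ\widehat\beta,\quad \gamma=\frac{\bZ^\top r}{\lambda\sqrt m},\quad \cA=\{j:\widehat\beta_j\ne0\},\quad b_j=|\beta_j|+m^{-1/2}.
\]
Thus $\gamma$ is a subgradient of $|\cdot|_1$ at $\widehat\beta$. We use the following facts (Tibshirani and Taylor, 2012; Tibshirani, 2013). Almost surely $\widehat\beta$ is unique and $\bZ_\cA$ has full column rank. The residual $r$ is the projection of $y$ onto the convex set $\{u:|\bZ^\top u|_\infty\le\lambda\sqrt m\}$, and $\sum_i\partial r_i/\partial y_i=m-|\cA|$ almost everywhere.

``Overwhelming probability'' means probability $1-O(e^{-cm})$. All bounds are uniform over models with $\varsigma$, $|\beta|$ and $d/m$ in fixed compact ranges. A Lipschitz map on a subset of Euclidean space extends to the whole space with the same constant, so Gaussian concentration applies to maps that are Lipschitz on an event of overwhelming probability.

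\medskip\noindent\emph{Step 1: basic bounds.}
With overwhelming probability, $\|\bZ\|_{\op}$, $\|\tilde\bZ\|_{\op}$, $|y|$ and $|\tilde y|$ are at most $C\sqrt m$. For each fixed $\kappa\in(0,1)$, also with overwhelming probability,
\begin{equation}\label{eq:RE}
\sqrt m\,|b|\le C_\kappa\{|\bZ b|+|b_{S^c}|_1\}\quad\text{for all $b$ and all $S$ with }|S|\le(1-\kappa)m .
\end{equation}
To see this, note that $\pr(|\bZ b|\le\eta\sqrt m)\le(C\eta)^m$ for a unit vector $b$. The unit vectors with at most $(1-\kappa/2)m$ nonzero entries have an $\eta$-net of size $2^d(3/\eta)^{(1-\kappa/2)m}$. For small $\eta$, a union bound gives $|\bZ b|\ge c_\kappa\sqrt m|b|$ for all such sparse vectors. For general $b$, add to $S$ the $\lfloor\kappa m/2\rfloor$ largest remaining coordinates. What is left has norm at most $C_\kappa|b_{S^c}|_1/\sqrt m$, and (\ref{eq:RE}) follows.

Let $\cE_0$ be the event that the norm bounds hold and that (\ref{eq:RE}) holds for $\kappa=1/2$. Always $|r|\le|y|$ and $|\widehat\beta|_1\le|y|^2/(2\lambda\sqrt m)$. Taking $S=\emptyset$ shows that $|\widehat\beta|\le C$ on $\cE_0$.

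For $\cD,\cD'\in\cE_0$, put $\Delta=|\cD-\cD'|$ and $\delta=\widehat\beta-\widehat\beta'$. Then $r-r'=-\bZ\delta+e$ with $|e|\le C\Delta$, and so
\begin{equation}\label{eq:pert}
|\bZ\delta|^2+\lambda\sqrt m\,\delta^\top(\gamma-\gamma')=\delta^\top\{\bZ^\top e+(\bZ-\bZ')^\top r'\}\le C\sqrt m\,\Delta|\delta| .
\end{equation}
Each product $\delta_j(\gamma_j-\gamma'_j)$ is nonnegative. Since $|\delta|\le C$, it follows that
\begin{equation}\label{eq:hold}
|\gamma-\gamma'|^2\le C(\sqrt m\,\Delta+\Delta^2).
\end{equation}

\medskip\noindent\emph{Step 2: coordinates near a kink, and the size of $\cA$.}
Let $K_j(\eta)=\{|\gamma_j|\ge1-\eta,\ |\widehat\beta_j|\le\eta b_j\}$. Let $\bz_j$ be column $j$ of $\bZ$, and let $r^{(j)}$ be the lasso residual when this column is deleted. The residual of that reduced problem for the outcome $y-\bz_j\widehat\beta_j$ is $r$, so $|r-r^{(j)}|\le|\bz_j||\widehat\beta_j|$. On $K_j(\eta)\cap\cE_0$ we therefore have
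\begin{equation}\label{eq:kink}
\big||\bz_j^\top r^{(j)}|-\lambda\sqrt m\big|\le C\eta mb_j .
\end{equation}
Put $e_j=\varepsilon+\beta_j\bz_j$ and $\varsigma_j^2=\varsigma^2+\beta_j^2$. Given $y$ and the other columns, $e_j$ and $r^{(j)}$ are fixed, and
\begin{equation}\label{eq:cond}
\bz_j^\top r^{(j)}=\frac{\beta_j}{\varsigma_j^2}\,e_j^\top r^{(j)}+\frac{\varsigma}{\varsigma_j}\,|r^{(j)}|\,\zeta,\qquad\zeta\sim N(0,1).
\end{equation}
In particular, almost surely $|\gamma_j|<1$ for all $j\notin\cA$. If $|\beta_j|\le M/\sqrt m$ and $|e_j|\le C\sqrt m$, then (\ref{eq:cond}) is $|r^{(j)}|$ times a normal variable with mean $O(M)$ and variance of order one. The logarithm of the absolute value of this variable has a bounded density. Hence
\begin{equation}\label{eq:small}
\pr\{K_j(\eta)\}\le C_M\eta+o(1)\qquad\text{if }|\beta_j|\le M/\sqrt m .
\end{equation}

Next we show that $E|\cA|\le(1-c)m$. As a function of $\varepsilon_i$, the residual $r_i$ is nondecreasing and 1-Lipschitz. It vanishes at $u_i=Z_i^\top(\widehat\beta^{[i]}-\beta)$, where $\widehat\beta^{[i]}$ minimizes the same objective without row $i$. On the event $\{|u_i|,|\varepsilon_i|\le M\}$,
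\[
r_i^2\le2M\int_{-M}^M\frac{\partial r_i}{\partial\varepsilon_i}\,d\varepsilon_i\le C_M\,E\Big(\frac{\partial r_i}{\partial\varepsilon_i}\,\Big|\,\bZ,\varepsilon_{-i}\Big).
\]
By Step 1, $|\widehat\beta^{[i]}|\le C$ with overwhelming probability, and $u_i$ is conditionally normal. Since $|r_i|\le\min(|\varepsilon_i-u_i|,|y|)$, the complementary event contributes at most $C/M+o(1)$ to $Er_i^2$. On $\cE_0$ we also have $\lambda^2m|\cA|\le|\bZ^\top r|^2\le Cm|r|^2$. For a large fixed $M$ these bounds give $E|\cA|\le C_ME(m-|\cA|)+m/2$, which proves the claim.

\medskip\noindent\emph{Step 3: Lipschitz continuity.}
Let $S_\eta=\{j:|\gamma_j|\ge1-\eta\}$. At most $Cm/M^2$ coefficients exceed $M/\sqrt m$ in absolute value. Taking $M$ large and then $\eta$ small, Step 2 gives $E|S_{2\eta}|\le(1-3\kappa)m$ for some fixed $\kappa>0$. By Markov's inequality, $\cE_0\cap\{|S_{2\eta}|\le(1-2\kappa)m\}$ has probability at least $\kappa/2$ for large $n$.

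For any fixed $\rho>0$, Gaussian concentration places $\cD$ within $\rho\sqrt m$ of a point $\cD'$ of this set with overwhelming probability. If $\rho$ is small and $\cD\in\cE_0$, then (\ref{eq:hold}) gives
\[
|S_\eta|\le|S'_{2\eta}|+|\gamma-\gamma'|^2/\eta^2\le(1-\kappa)m .
\]
Let $\cE$ be the part of $\cE_0$ on which $|S_\eta|\le(1-\kappa)m$ and (\ref{eq:RE}) holds for this $\kappa$. It has overwhelming probability and is invariant under permutations of the columns.

For $\cD,\cD'\in\cE$ and $j\notin S_\eta$ we have $\delta_j(\gamma_j-\gamma_j')\ge\eta|\delta_j|$. So (\ref{eq:pert}) gives $|\delta_{S_\eta^c}|_1\le C\Delta$, and (\ref{eq:RE}) gives $\sqrt m|\delta|\le C(\sqrt m\Delta|\delta|)^{1/2}+C\Delta$. Thus $\widehat\beta$ is $Cm^{-1/2}$-Lipschitz on $\cE$. The same is then true of $r/\sqrt m$, $\tilde r/\sqrt m$, $L$ and $\varepsilon^\top r/m$. By Stein's lemma, $E\varepsilon^\top r=\varsigma^2E(m-|\cA|)$, and hence
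\begin{equation}\label{eq:df}
\pr(\varepsilon^\top r\ge cm)\to1 .
\end{equation}

Apply (\ref{eq:df}) to the model without column $j$, whose noise is $e_j$. With probability tending to one, (\ref{eq:cond}) then has absolute value at least $cm|\beta_j|-C\sqrt m|\zeta|$. Comparison with (\ref{eq:kink}) gives $\pr\{K_j(\eta)\}\le C/M+o(1)$ when $|\beta_j|>M/\sqrt m$, for large $M$ and small $\eta$. Together with (\ref{eq:small}),
\begin{equation}\label{eq:allkink}
\lim_{\eta\to0}\limsup_n\max_j\pr\{K_j(\eta)\}=0 .
\end{equation}

\medskip\noindent\emph{Step 4: the gradient is close to a slowly varying field.}
Put $\widehat\Sigma=\bZ^\top\bZ/m$ and $w=-2\tilde\bZ^\top\tilde r/t$. Define $p$ by $p_\cA=\widehat\Sigma_{\cA\cA}^{-1}w_\cA$ and $p_{\cA^c}=0$. Stack the training and testing quantities as
\[
\mathbb Z=\binom{\bZ}{\tilde\bZ},\quad\boldsymbol\varepsilon=\binom{\varepsilon}{\tilde\varepsilon},\quad r^\circ=\binom r0,\quad\nu=\binom{\bZ p/m}{2\tilde r/t}.
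\]
By Step 2, $\cA$ and $\gamma_\cA$ are locally constant almost everywhere. Regarding $L$ as a function of $(\mathbb Z,\boldsymbol\varepsilon)$ and differentiating $\bZ_\cA^\top r=\lambda\sqrt m\gamma_\cA$ gives
\begin{equation}\label{eq:grad}
\nabla_{\boldsymbol\varepsilon}L=\nu,\qquad\nabla_{\mathbb Z}L=r^\circ p^\top/m-\nu(\widehat\beta-\beta)^\top .
\end{equation}

Call a vector $u(\cD)\in\mathbb R^d$ \emph{smooth} if, on $\cE$, it is bounded, $O(m^{-1/2})$-Lipschitz and equivariant under permutations of the columns. The vectors $\widehat\beta$ and $w$ are smooth. Smooth vectors form a linear space that is closed under multiplication by $\widehat\Sigma$. We claim that a smooth vector satisfies
\begin{equation}\label{eq:deloc}
E(u_j^4;\cE)\le Cb_j^4 .
\end{equation}
By concentration, $E\{(u_j-\mu_j)^4;\cE\}\le Cm^{-2}$ for some constants $\mu_j$, and consequently $\sum_j\mu_j^2\le C$. Swap columns $j$ and $k$ of $\mathbb Z$ and recompute the outcomes with the same $\beta$ and noise. The new data $\cD'$ have the same law as $\cD$. If both lie in $\cE$, the outcomes move by at most $C\sqrt m|\beta_j-\beta_k|$, so that $|u_j(\cD')-u_k(\cD)|\le C|\beta_j-\beta_k|$. Hence $|\mu_j-\mu_k|\le C(b_j+b_k)$. Some $k$ has $\mu_k^2+b_k^2\le C/m$, because $d\ge cm$. This proves (\ref{eq:deloc}).

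Let $P_\cA$ be the coordinate projection onto $\cA$. Given a smooth $u$, let $u_j^M$ be $u_j$ clipped to the interval $[-M|\widehat\beta_j|,M|\widehat\beta_j|]$. The vector $u^M$ is smooth. It differs from $P_\cA u$ only in coordinates with $0<M|\widehat\beta_j|<|u_j|$, and there by at most $|u_j|$. By (\ref{eq:deloc}) and the Cauchy--Schwarz inequality,
\[
E(|P_\cA u-u^M|^2;\cE)\le C\sum_jb_j^2\big[\pr\{K_j(\eta)\}+C(M\eta)^{-4}\big]^{1/2}.
\]
Since $\sum_jb_j^2\le C$, (\ref{eq:allkink}) makes the upper limit arbitrarily small if we take $\eta$ small and then $M$ large. So the vectors that can be approximated in this sense by smooth ones form a linear space closed under both $P_\cA$ and $\widehat\Sigma$.

On $\cE$ the eigenvalues of $\widehat\Sigma_{\cA\cA}$ lie in $[c,C]$, by (\ref{eq:RE}). Therefore
\[
p=C^{-1}\sum_{k\ge0}(P_\cA-C^{-1}P_\cA\widehat\Sigma P_\cA)^kP_\cA w
\]
converges at a uniform geometric rate, and $p$ belongs to this space. Substituting a smooth approximation of $p$ into (\ref{eq:grad}) approximates $\sqrt m\nabla L$ in $L^2(\cE)$ by a field that is $O(m^{-1/2})$-Lipschitz on $\cE$.

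\medskip\noindent\emph{Step 5: normality.}
Extend $\sqrt mL$ from $\cE$ to a $C$-Lipschitz function $G$. The two gradients agree almost everywhere on $\cE$. All moments of $G-\sqrt mL$ are exponentially small, because the moments of $L$ grow polynomially by Step 1. In particular, $\sqrt m(L-Err_m)$ has a bounded fourth moment, and $n\sigma_n^2\le C$.

Now let $G$ be a centered linear combination of such extensions for finitely many splits, viewed as a function of the standard Gaussian vector $\xi$ that generates $D_n$. It is Lipschitz. For each $\rho>0$, Step 4 provides a field $\Psi$, bounded by the Lipschitz constant of $G$ and itself $o(1)$-Lipschitz, with $\limsup E|\nabla G-\Psi|^2\le\rho^2$. The Gaussian covariance identity (Chatterjee, 2009) states that $E\{G\phi(G)\}=E\{T\phi'(G)\}$, where
\[
T=\int_0^1E\{\nabla G(\xi)^\top\nabla G(u\xi+\sqrt{1-u^2}\,\xi')\mid\xi\}\,du
\]
and $\xi'$ is an independent copy of $\xi$. Replacing $\nabla G$ by $\Psi$ changes $T$ by at most $C\rho+o(1)$ in $L^1$. It also makes $T$ an $o(1)$-Lipschitz function, whose variance vanishes. Thus $T-\var(G)\to0$ in $L^1$. Taking $\phi(x)=e^{iux}$ and solving the resulting differential equation for the characteristic function shows that $G$ is asymptotically normal.

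\medskip\noindent\emph{Step 6: the variance does not degenerate.}
Take $t=n-m$, and suppose that $n\sigma_n^2\to0$ along a subsequence. The statistics
\[
Q_1=|\boldsymbol\varepsilon|^2/\varsigma^2-n,\qquad Q_2=(|\mathbb Z^\top\boldsymbol\varepsilon|^2-d|\boldsymbol\varepsilon|^2)/n
\]
are centered and symmetric in the observations, and have variances $O(n)$. Hence $E(LQ_i)=E(UQ_i)\to0$. Gaussian integration by parts, applied to the extension of $L$, gives by (\ref{eq:grad})
\begin{align*}
E(LQ_1)&=E(\boldsymbol\varepsilon^\top\nu;\cE)+o(1),\\
E(LQ_2)&=E\Big\{\frac{\varepsilon^\top r}m\,\frac{\boldsymbol\varepsilon^\top\mathbb Zp}n-(\boldsymbol\varepsilon^\top\nu)\frac{\boldsymbol\varepsilon^\top\mathbb Z(\widehat\beta-\beta)}n;\ \cE\Big\}+o(1).
\end{align*}
All four factors in the second line are bounded on $\cE$. By Step 4, $\boldsymbol\varepsilon^\top\nu$ concentrates, so the first line shows that it tends to zero in probability. Since $\tilde\varepsilon^\top\tilde r/t\to\varsigma^2$, this means that $\varepsilon^\top\bZ p/m\to-2\varsigma^2$.

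Write $p=Nw$, where $N$ is positive semidefinite, independent of $\tilde\varepsilon$, and bounded on $\cE$. Dropping a nonpositive quadratic form in $\tilde\varepsilon$ gives
\[
\tilde\varepsilon^\top\tilde\bZ p\le(2/t)\,\tilde\varepsilon^\top\tilde\bZ N\tilde\bZ^\top\tilde\bZ(\widehat\beta-\beta)=O_p(\sqrt n).
\]
Thus $\boldsymbol\varepsilon^\top\mathbb Zp/n\le-c+o_p(1)$. With (\ref{eq:df}) this yields $\limsup E(LQ_2)<0$, a contradiction.

Therefore $n\sigma_n^2\ge c$. Step 5 now gives A2 and condition (i) of Corollary~\ref{cor}.
\end{proof}

\section{Application 2}

\subsection{Theoretical Properties of Application 2 (Forests and Nearest Neighbors)}

\begin{proposition}\label{prop:np}
In the setting of Section~\ref{sec:app2}, suppose that $\liminf n\sigma_n^2>0$. Then A1, A2 and (a)--(d) hold for the forest if $a=o(\sqrt n)$, and for every $k$-nearest neighbor rule.
\end{proposition}

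\begin{proof}
\emph{Forests.} Let $\widehat f$ be the forest, $\bar f=E\widehat f$, and $e=\widehat f-\bar f$. Each $e(z)$ is an average of means of $\lfloor m/a\rfloor$ independent bounded centered variables, so $Ee(z)^4\le C(a/m)^2$. Expand the loss as $(Y-\bar f)^2-2(Y-\bar f)e+e^2$. Given the training set, the test average of the last two terms differs from its conditional mean by $o(n^{-1/2})$ in $L^2$. The conditional mean of $e^2$ is $O(a/m)$ in $L^2$.

The conditional mean of the middle term is a centered U-statistic of order $a$ with a bounded kernel. Its component of order $j$ has variance at most $(a/m)^j$ times that of the corresponding component of the kernel. It therefore equals its linear part up to $O(a/m)$ in $L^2$. Consequently
\[
\bar\ell_t-Err_m=\sum_{train}\phi(X_i)+\frac1t\sum_{test}\phi_0(X_i)+o_{L^2}(n^{-1/2}),
\]
with centered functions $|\phi|\le Ca/m$ and $|\phi_0|\le C$. Averaging over splits shows that $m\,\var\,\phi(X_1)\le C(\sigma_n^2+1/n)\le C\sigma_n^2$. After division by $\sigma_n$, the two sums have bounded variance and uniformly vanishing independent terms. This gives A2, and Lindeberg's theorem gives Corollary~\ref{cor}(i).

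\emph{Nearest neighbors.} We use the cone argument of Stone (1977). Cover $\mathbb R^d$ by $C_d$ cones with apex $Z_i$ and angular diameter less than $\pi/3$. Suppose that training point $i$ is among the $k$ neighbors of more than $C_dj$ test points. Then, in some cone, fewer than $k$ of the $j$ points closest to $Z_i$ are training points. By exchangeability this has probability at most $Ce^{-cj}$. Hence $E(\nabla_i\bar\ell_t)^4=O(n^{-4})$. The moment inequality $E(G-EG)^4\le CE\{\sum_i(\nabla_iG)^2\}^2$ (Boucheron et al., 2005) then gives A2.

Next, pool the $n$ covariates and their $n$ independent copies, and put $K=\lceil\log^2n\rceil$. Except with probability $o(n^{-2})$, every pooled point has at least $k+2$ original training points among its $K$ nearest pooled neighbors. On this event, under any replacement of at most two observations, each test loss involves only a fixed set of $2K+1$ indices. By the same cones, each index lies in at most $CK$ of these sets. The matrix in Corollary~\ref{cor}(ii) thus has absolute row sums at most $CK^2/n$. Off the event they are at most $Cn$. Its expected operator norm is therefore $o(n^{-1/2})$.
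\end{proof}

\section{Discussion}

We have characterized when resampled cross-validation estimates are asymptotically Gaussian, and have given an interval for $Err_m$ that is exact whenever they are. The characterization also shows that normality need not be established separately. If no observation dominates and the jackknife variance stabilizes, even at the wrong value, then the central limit theorem follows and the right variance can be recovered. For the lasso in proportional dimension with an isotropic Gaussian design, this supplies the kind of justification that Cai et al.\ asked for, with a modified algorithm.

Several questions remain. The testing fraction must stay bounded away from zero, so leave-one-out is excluded, and we do not treat the random targets of $K$-fold cross-validation. We have not verified the conditions for correlated lasso designs, or for forests grown on samples of size proportional to $n$. We do not know whether the negligibility requirement can be dropped from (b) or (c). Finally, the results are asymptotic and give no rates. Extrapolation amplifies Monte Carlo error, especially when $m/n$ is close to one, and a numerical study of Algorithm 1 would be useful.

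\appendix
\section*{Supplementary Material: Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

\subsection*{S1. Preliminaries}

For a centered square integrable function $G$ of $D_n$, let $G=\sum_TG_T$ be its Hoeffding decomposition and $G^{(k)}=\sum_{|T|=k}G_T$. Define the matrix $\cH(G)$ and its diagonal $g(G)$ by
\[
\cH(G)_{ij}=\sum_{T\ni i,j}G_T,\qquad g_i(G)=\sum_{T\ni i}G_T .
\]
The map $\cH$ is linear and commutes with conditioning on $X_B$ for $B\subset[n]$. Also $E\|\cH(G)\|_F^2=\sum_kk^2E(G^{(k)})^2$.

Write $F=F([n])$, and let $|T|=k$. By (\ref{eq:hoef}), the coefficient of $f_T$ in $H_{ij}/\sigma_n$ for $i\ne j$ is
\[
1,\qquad-\frac k{n-k},\qquad\frac{k(k+1)}{(n-k)(n-k-1)},
\]
according as $T$ contains both, one or neither of $i$ and $j$. For $i=j$ it is $1$ if $i\in T$ and $-k/(n-k)$ otherwise. Orthogonality and (\ref{eq:tail}) give
\begin{equation}\label{eq:HH}
E\|H/\sigma_n-\cH(F)\|_F^2\le\frac Cn\sum_kk^4v_k\to0 .
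\end{equation}
In particular $EJ/\sigma_n^2=a_n^2+o(1)$, where $a_n^2=\sum_kkv_k\in[1,C]$.

\begin{lemma}\label{lem:comp}
Suppose that $G^2$ is uniformly integrable, and fix $k$. Then $(G^{(k)})^2$ and $\|\cH(G^{(k)})\|_F^2$ are uniformly integrable. If $E\|\cH(G)\|_{\op}\to0$, then $E\|\cH(G^{(k)})\|_{\op}\to0$.
\end{lemma}

\begin{proof}
Consider two seminorms on sequences. Let $N_1(G)$ be the infimum of $\limsup\|G_n-Y_n\|_{L^2}$ over uniformly bounded sequences $Y_n$. It vanishes exactly when $G^2$ is uniformly integrable. Let $N_2(G)=\limsup E\|\cH(G_n)\|_{\op}$.

The variable $\sum_j\rho^jG^{(j)}$ is the average of $E(G\mid X_B)$ over a set $B$ that includes each index independently with probability $\rho$. By Jensen's inequality, it has seminorm zero whenever $G$ does. For either seminorm $N$ and $\rho\le1/2$, we have $N(\sum_{j>k}\rho^jG^{(j)})\le C_k\rho^{k+1}$. So if $N(G)=0$ and $N(G^{(j)})=0$ for all $j<k$, then $\rho^kN(G^{(k)})\le C_k\rho^{k+1}$. Letting $\rho\to0$ gives $N(G^{(k)})=0$, and induction covers all $k$.

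Finally, take $\rho=1/2$, $\zeta_i=2I(i\in B)-1$ and $a_S=\sum_{T\supset S,|T|=k}G_T$. Then $2^kE(G^{(k)}\mid X_B)=\sum_Sa_S\prod_{i\in S}\zeta_i$. Squaring and averaging over $B$ shows that $\sum_Sa_S^2$ is uniformly integrable. Moreover $\|\cH(G^{(k)})\|_F^2\le2\sum_Sa_S^2$.
\end{proof}

\begin{lemma}\label{lem:clt}
Suppose that $G$ has Hoeffding components of bounded order, $G^2$ is uniformly integrable, and $E\|\cH(G)\|_{\op}\to0$. Then $G$ is asymptotically normal.
\end{lemma}

\begin{proof}
Write $g=g(G)$ and $\cH=\cH(G)$, with columns $\cH_j$. The vector $g-\cH_j$ does not depend on $X_j$. For $\phi(u)=(1+|u|^2)^{1/2}$,
\[
|\phi(g)-\phi(g-\cH_j)|\le|\nabla\phi(g)^\top\cH_j|+2\min(|\cH_j|,|\cH_j|^2).
\]
The inequality of Efron and Stein (1981) and Lemma~\ref{lem:comp} therefore give
\[
\var\,\phi(g)\le2E\|\cH\|_{\op}^2+8E\{\|\cH\|_F^2\min(1,\|\cH\|_{\op}^2)\}\to0 .
\]
Hence $|g|^2-E|g|^2\to0$ in $L^1$.

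Put $G^\flat=\sum_kG^{(k)}/k$ and $g^\flat=g(G^\flat)$. By Lemma~\ref{lem:comp}, the same conclusion holds for $G\pm G^\flat$. By polarization, $g^\top g^\flat-EG^2\to0$ in $L^1$.

Now $G=\sum_jg_j^\flat$, the variable $g_j^\flat$ has mean zero in $X_j$, and $G-g_j$ does not depend on $X_j$. Thus $\chi(u)=Ee^{iuG}$ satisfies, locally uniformly in $u$,
\[
\chi'(u)=i\sum_jE\{g_j^\flat e^{iuG}(1-e^{-iug_j})\}=-uE(g^\top g^\flat e^{iuG})+o(1)=-u\,EG^2\,\chi(u)+o(1).
\]
Here the Taylor remainder is at most $C_uE\{|g||g^\flat|\min(1,\|\cH\|_{\op})\}$, which tends to zero. Solving this equation proves the lemma.
\end{proof}

\subsection*{S2. Proof that (a) implies (b), and (b) implies (c)}

Assume (a). It holds for all sequences of sets, hence uniformly over sets, and so it applies conditionally to sets drawn independently of the data.

Draw $A_1,\dots,A_{2B}$ independently and uniformly among the sets of size $s$. Their pairwise overlaps are $s^2/n+o_p(n)$, so by (\ref{eq:cov}) and (\ref{eq:tail}) the covariances of the $F(A_b)$ tend to one. The variables $\Delta_b=\{F(A_{2b-1})-F(A_{2b})\}/\sqrt2$ are thus asymptotically independent $N(0,\omega_n)$, where $\omega_n=\Phi_n(n/s)-1$. Since $E(\Delta_b^2\mid D_n)=V(s)/\sigma_n^2$, Jensen's inequality and uniform integrability give
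\[
\limsup E\Big|\frac{V(s)}{\sigma_n^2}-\omega_n\Big|\le\limsup E\Big|\frac1B\sum_b\Delta_b^2-\omega_n\Big|\le\frac C{\sqrt B}.
\]
Letting $B\to\infty$ proves the second part of (b).

For the first part, draw $A$ of size $\lceil(1-\delta)n\rceil$ and put $\varphi(u)=(|u|-\eta)_+$. Let $i^*$ maximize $|H_{ii}|$. We have $E\{U(A)\mid D_n,\ i^*\notin A\}=U_{-i^*}$, so convexity gives
\[
\{\delta+o(1)\}\,E\varphi\big(\max_i|H_{ii}|/\sigma_n\big)\le E\varphi\{F(A)-F\}.
\]
By (a) and (\ref{eq:curve}), $F(A)-F$ is asymptotically normal with variance at most $C\delta+o(1)$. The upper limit of the right side is therefore $o(\delta)$ as $\delta\to0$, for each $\eta>0$. This proves (b).

Now assume (b), and take $x=n/s\to1+\eta$ for a small $\eta>0$. Given $D_n$, project $U(A)-U$ onto the linear functions of the indicators $I(i\in A)$. The projection is $\sum_ic_iI(i\in A)$ with $c_i=(n-1)H_{ii}/s$ and $\sum_ic_i=0$, as one checks by conditioning on $i\notin A$. Its variance is $(x-1)J$. So $V(s)/(x-1)-J\ge0$. By (\ref{eq:tail}) and (\ref{eq:curve}), the mean of this difference is at most $\{C\eta+o(1)\}\sigma_n^2$. Since $V(s)/\sigma_n^2$ is uniformly integrable, (b) gives $\limsup E|J-EJ|/\sigma_n^2\le C\eta$. Letting $\eta\to0$ proves (c).

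\subsection*{S3. Proof that (c) implies (d)}

It is classical that a smooth function on Euclidean space whose gradient has constant length is affine. We need a local and approximate form of this fact.

\begin{lemma}\label{lem:eik}
Let $\Omega$ be convex and symmetric about zero, and let $\cP$ be a smooth function with $\big||\nabla\cP|-a\big|\le\delta<a$ on $\Omega$. Suppose that the two curves $\dot z=\pm\nabla\cP(z)/|\nabla\cP(z)|$ started at zero stay in $\Omega$ up to time $R$. Then, for $u\in\Omega$,
\[
|\cP(u)+\cP(-u)-2\cP(0)|\le4\delta R+(a+\delta)|u|^2/R .
\]
\end{lemma}

\begin{proof}
The ascending curve ends at a point $z$ with $|z|\le R$ and $\cP(z)\ge\cP(0)+(a-\delta)R$. We have $\cP(\pm u)\ge\cP(z)-(a+\delta)|z\mp u|$ and $|z-u|+|z+u|\le2R+|u|^2/R$. Adding the two inequalities gives the lower bound. The descending curve gives the upper bound.
\end{proof}

We apply the lemma to the mean of the statistic as a function of the inclusion probabilities of the observations. The idea is that (c) survives any change of these probabilities that has a bounded likelihood ratio.

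\medskip\noindent\emph{Step 1: an enlarged sample.}
For any index set $A$, put $g_i(A)=\sum_{i\in T\subset A}f_T$. The ratio $J/EJ$ is nonnegative with mean one, so its convergence in probability implies convergence in $L^1$. By (c) and (\ref{eq:HH}), the following holds for $A=[n]$:
\begin{equation}\label{eq:g}
E\{|g(A)|-a_n\}^2\to0,\qquad E|g(A)|_\infty^2\to0 .
\end{equation}

Fix a small $\epsilon>0$, put $\pi=1-\epsilon$, and extend the data to $N=\lceil n/\pi\rceil$ i.i.d.\ observations. For $k\le m+1$ and large $n$ we have $(N)_k/(n)_k\le(1+C\epsilon)^k$. Let $A\subset[N]$ include each index independently with probability $\pi$. Couple it with a uniform set $A'$ of size $n$ so that one contains the other. Then, by (\ref{eq:tail}),
\[
E|g(A)-g(A')|^2=\sum_kkv_kE\big|(|A|)_k/(n)_k-1\big|\to0 .
\]
So (\ref{eq:g}) also holds for this random $A$.

Define the multilinear polynomial
\[
\cP(z)=\sum_{T\subset[N]}f_T\prod_{i\in T}(\pi+z_i)=\sum_Sa_S\prod_{i\in S}z_i .
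\]
Fix $\tau>0$ with $1+\tau<1/q_0$, and put $M=\sum_S\tau^{|S|}a_S^2$. Then
\[
EM=\sum_kv_k\frac{(N)_k}{(n)_k}(\pi^2+\tau)^k\le C,
\]
with $C$ independent of small $\epsilon$. Write $\partial_S$ for the mixed derivative in the coordinates of $S$. The Cauchy--Schwarz inequality gives
\[
\{\partial_S\cP(z)\}^2\le e^{2|z|^2/\tau}\sum_{T\supset S}(\tau/2)^{|T|-|S|}a_T^2 ,
\]
and summing over $S$ gives
\begin{equation}\label{eq:fock}
\sum_S(\tau/2)^{|S|}\{\partial_S\cP(z)\}^2\le e^{2|z|^2/\tau}M .
\end{equation}

\medskip\noindent\emph{Step 2: tilting.}
Fix $R\ge1$, and let $\Omega=\{z:|z|\le R,\ |z|_\infty\le\epsilon/2\}$. Let $E_z$ denote expectation given the $N$ observations, when the indicators $\xi_i=I(i\in A)$ are independent with means $\pi+z_i$. For $z\in\Omega$, the likelihood ratio with respect to $z=0$ has second moment at most $\exp\{R^2/(\pi\epsilon)\}$. By (\ref{eq:g}) and the Cauchy--Schwarz inequality,
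\[
\sup_{z\in\Omega}\big|E_z|g(A)|-a_n\big|=o_p(1),\qquad\sup_{z\in\Omega}E_z|g(A)|_\infty=o_p(1).
\]
We have $g_i(A)=\xi_i\,\partial_i\cP(\xi-\pi\mathbf 1)$, and hence $E_zg_i(A)=(\pi+z_i)\partial_i\cP(z)$. It follows that
\begin{equation}\label{eq:sup}
\sup_{z\in\Omega}|\nabla\cP(z)|_\infty=o_p(1).
\end{equation}

Expand $\partial_i\cP(\xi-\pi\mathbf 1)$ around $z$ in the centered indicators. Their variances, and the probabilities that $\xi_i=0$, are at most $2\epsilon$. For $\epsilon\le\tau/8$, (\ref{eq:fock}) gives
\[
E_z|g(A)-\nabla\cP(z)|^2\le2\epsilon|\nabla\cP(z)|^2+\sum_{|S|\ge2}|S|(2\epsilon)^{|S|-1}\{\partial_S\cP(z)\}^2\le C\epsilon e^{2R^2/\tau}M .
\]
Therefore
\begin{equation}\label{eq:len}
\sup_{z\in\Omega}\big||\nabla\cP(z)|-a_n\big|\le C(\epsilon M)^{1/2}e^{R^2/\tau}+o_p(1).
\end{equation}
The same expansion at $z=0$ shows that the columns of $H^0=\nabla^2\cP(0)$ satisfy $\pi^2\epsilon|H^0_j|^2\le E_0g_j(A)^2$. Thus $\max_j|H_j^0|=o_p(1)$.

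\medskip\noindent\emph{Step 3: the Hessian.}
Fix $M_0$ and $\kappa\in(0,1)$. Put $\delta=2C(\epsilon M_0)^{1/2}e^{R^2/\tau}$, and take $\epsilon$ so small that $\delta\le1/2$. We work on the event $\{M\le M_0\}$, apart from a set of probability $o(1)$. By (\ref{eq:len}), $\big||\nabla\cP|-a_n\big|\le\delta$ on $\Omega$. By (\ref{eq:sup}), the two gradient curves stay in $\Omega$ up to time $R$. So Lemma~\ref{lem:eik} applies.

Suppose that $\|H^0\|_{\op}>\kappa$. Let $u$ be an eigenvector of length $\kappa$ for an eigenvalue of largest modulus. The eigenvalue equation gives $|u|_\infty\le\max_j|H_j^0|$, so $u\in\Omega$. Furthermore,
\[
|\cP(u)+\cP(-u)-2\cP(0)-u^\top H^0u|\le2\sqrt M\Big\{\sum_{k\ge4}\frac{(\kappa^2/\tau)^k}{k!}\Big\}^{1/2}\le C\sqrt{M_0}\,\kappa^4 .
\]
Combining this with Lemma~\ref{lem:eik}, we find in either case that
\[
\|H^0\|_{\op}\le\kappa+C\sqrt{M_0}\,\kappa^2+C/R+4\delta R/\kappa^2 .
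\]

For $i\ne j$ we have $H^0_{ij}=\sum_{i,j\in T\subset[N]}\pi^{|T|-2}f_T$. The mean squared Frobenius distance between $H^0$ and the off-diagonal part of $\cH(F)$, padded with zeros, is thus at most
\[
\sum_{k\ge2}k^2v_k\{(1-\pi^{k-2})^2+(N)_k/(n)_k-1\}\le C\epsilon .
\]
The diagonal of $\cH(F)$ is uniformly $o_p(1)$ by (\ref{eq:g}), and $\pr(M>M_0)\le C/M_0$. Choose $M_0$ large, then $\kappa$ small, then $R$ large, and finally $\epsilon$ small. This shows that $\|\cH(F)\|_{\op}=o_p(1)$, which is (d) by (\ref{eq:HH}).

\subsection*{S4. Proof that (d) implies (a), and proof of the corollary}

By (d), (\ref{eq:HH}) and boundedness in $L^2$, we have $E\|\cH(F)\|_{\op}\to0$. By (\ref{eq:hoef}) and (\ref{eq:tail}), the sum $\sum_bc_bF(A_b)$ is approximated in $L^2$, uniformly in $n$ as $K\to\infty$, by
\[
\sum_bc_b\sum_{k\le K}\frac{(n)_k}{(|A_b|)_k}E(F^{(k)}\mid X_{A_b}).
\]
By Lemma~\ref{lem:comp} and Jensen's inequality, this satisfies the assumptions of Lemma~\ref{lem:clt}. This proves (a).

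For Corollary~\ref{cor}(i), note that the average of the hold-out estimates over $K$ random splits of $A_b$ is within $C\sigma_n/\sqrt K$ of $U(A_b)$ in $L^2$. The same then holds for some nonrandom choice of $K$ splits, and (a) follows. For (ii), the conditional expectation of the stated matrix given $D_n$ is $\cH(\bar\ell_t-Err_m)$. Averaging over splits and applying Jensen's inequality gives $E\|\cH(F)\|_{\op}\to0$, which implies (d).

\subsection*{S5. Consistency of Algorithm 1}

Fix $g$, and put $\vartheta_{bk}=(\theta_{gbk}-Err_m)/\sigma_n$. The squares of these variables are uniformly integrable by A1 and A2. Direct expansion shows that
\[
\frac{\widehat V_g}{\sigma_n^2}=\mathop{\rm average}_{b,\ k\ne k'}\vartheta_{bk}\vartheta_{bk'}-\mathop{\rm average}_{b\ne b'}\bar\vartheta_b\bar\vartheta_{b'} .
\]
Given $D_n$, the blocks indexed by $b$ are i.i.d. By A1, the conditional mean of the right side differs from $V(s_g)/\sigma_n^2$ by $o(1)$ in $L^1$. If the $\vartheta_{bk}$ are truncated at level $M$, the conditional variance is $O(M^4/B_{BOOT})$. The effect of the truncation is uniformly small in $L^1$ for large $M$. Together with (b) and (\ref{eq:curve}), this gives
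\[
\max_gE\big|\widehat V_g/\sigma_n^2-\{\Phi_n(x_g)-1\}\big|\to0 .
\]

The choice $c_j=\sigma_n^2v_j$ is feasible in step 3 of the algorithm, and its omitted tail is negligible by (\ref{eq:tail}). Put $\Psi_n(x)=\sum_j\widehat c_j(x^j-1)/\sigma_n^2$. By optimality and the triangle inequality,
\[
B_{GRID}^{-1}\sum_g|\Psi_n(x_g)-\{\Phi_n(x_g)-1\}|\to0\quad\text{in probability}.
\]

Every subsequence has a further subsequence along which this convergence is almost sure and, by (\ref{eq:tail}), $\Phi_n$ converges locally uniformly on the disc $|x|<1/q_0$ to an analytic function $\Phi$. The $\Psi_n$ are nondecreasing on $[1,1/q]$, and each subinterval contains a fraction of the grid that is bounded away from zero. Hence $\Psi_n(x)\to\Phi(x)-1$ for $1<x<1/q$.

Fix $x_1$ in this interval. Since $\widehat c_j\ge0$, for complex $|x|\le x_1$ we have
\[
|\Psi_n(x)|\le2\sum_j\widehat c_jx_1^j/\sigma_n^2\le2x_1\Psi_n(x_1)/(x_1-1),
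\]
and the right side is bounded in $n$. Vitali's theorem extends the convergence to the disc $|x|<x_1$. At $x=0$ it gives $-\widehat\sigma^2/\sigma_n^2\to\Phi(0)-1=-1$. Thus $\widehat\sigma/\sigma_n\to1$ in probability.

Finally, (a) and A1 give $(\CV-Err_m)/\sigma_n\to N(0,1)$. The coverage statement follows from Slutsky's lemma. \qed

\end{document}
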